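\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vl}{\mathbf{l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Quantum projective three-spaces by linear algebra}
\author{Claude}
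\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pym showed that the graded Calabi--Yau deformations of the polynomial ring in four variables form six irreducible families. His proof rests on Kontsevich's formality theorem and on the classification of degree-two foliations of $\PP^3$. We give a proof that uses neither, and needs no computer. The superpotential of a deformation determines a quadratic map from $\CC^4$ to the Pl\"ucker quadric. Unique factorization leaves five possibilities for this map, and in each of them the Calabi--Yau condition can be solved directly.
\end{abstract}

\tableofcontents

\section{Introduction}

A noncommutative deformation of $\PP^3$ is described by a graded algebra that deforms $\CC[x_0,\dots,x_3]$, and this algebra can be chosen to be Calabi--Yau. The purpose of this paper is to give an elementary proof of the classification of such algebras.

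\begin{theorem}[{Pym \cite[Theorem 1.1]{Pym}}]\label{thm:main}
The space of flat deformations of $\CC[x_0,x_1,x_2,x_3]$ as a graded Calabi--Yau algebra has exactly six irreducible components. They are the germs, at the polynomial ring, of the closures of the $\GL(4,\CC)$-orbits of the normal forms in Table~\ref{tab}.
\end{theorem}

\begin{table}[t]\setlength{\extrarowheight}{3pt}\centering
\caption{The normal forms. Here $0\le m,n\le3$, and $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.}\label{tab}
\begin{tabular}{c|c|p{10cm}}
Type & Dim. & Relations\\ \hline\hline
$\bR(1,3)$ & 22 & $[x_0,x_i]=0$, \ $[x_j,x_k]=\nu x_i^2-\lambda(x_jx_k+x_kx_j)+\sum_{l=1}^3b_{il}x_lx_0$, with $(b_{il})$ symmetric\\ \hline
$\bS(2,3)$ & 18 & $[x_j,x_k]=0$, \ $[x_0,x_i]=x_i^2+x_i(b_ix_j+c_ix_k)+d_ix_jx_k$, with $b_j+c_i=-2$\\ \hline
$\bL(1,1,2)$ & 17 & Those of $\bL(1,1,1,1)$ with $p_{01}=1$, except that $x_3x_2=p_{32}x_2x_3+F(x_0,x_1)$ for a quadratic form $F$\\ \hline
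$\bR(2,2)$ & 17 & $[x_0,x_i]=q_i(x_jx_k+x_kx_j)$, \ $[x_j,x_k]=x_0x_i+x_ix_0$, with $q_1+q_2+q_3+q_1q_2q_3=0$\\ \hline
$\bL(1,1,1,1)$ & 15 & $x_mx_n=p_{mn}x_nx_m$, with $p_{mn}p_{nm}=1$ and $\prod_{n\ne m}p_{mn}=1$\\ \hline
$\bE(3)$ & 14 & $\big((1+E)^{-h_n}x_m\big)x_n=\big((1+E)^{-h_m}x_n\big)x_m$, with $h_n=n-\frac54$, $Ex_n=4x_{n-1}$ and $Ex_0=0$
\end{tabular}
\end{table}

These are the normal forms of \cite{Pym}. There the $p_{mn}$ are written as ratios, two coefficients of $F$ are fixed by rescaling, and the $\bE(3)$ relations are expanded. None of this changes the orbit closures.\footnote{We have corrected a shifted row index of $(b_{il})$. Our dimensions are taken in the Grassmannian of relations. Those listed in \cite{Pym} are projectivized, hence one less, except that the entry for $\bL(1,1,2)$ should then be 16.}

The original proof has two deep inputs. The first is Kontsevich's formality theorem \cite{K1,K2}. Combined with results of Dolgushev \cite{Dol} and Shoikhet \cite{Sh} and with Artin approximation, it reduces the problem to one about Poisson structures. The second is the classification of those structures by Cerveau and Lins Neto \cite{CLN}, completed by Loray, Pereira and Touzet \cite{LPT}. More recently, machine computations of Hochschild cohomology have been used to certify that given families of algebras are components \cite{BILN}, but that method does not show that a list is complete.

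We work with the superpotential itself. It is determined by one of its blocks, a closed two-form $\omega$ with quadratic coefficients. This form takes values in a quadric close to the Pl\"ucker quadric, so it becomes decomposable after a constant linear change of its values. We list all decomposable quadratic two-forms, and then impose $d\omega=0$ in each case. The Poisson classification comes out as a by-product (Remark~\ref{rem:poisson}).

Besides basic algebraic geometry, we use the Borsuk--Ulam theorem and the theorem of Motzkin and Taussky \cite{MT} that two commuting matrices can be approximated by simultaneously diagonalizable ones. Two standard facts on Koszul algebras, also used in \cite{Pym}, serve only to restate the definition of the deformation space.

Some of the ideas have precedents. Bhatoy and Ingalls \cite{BI} decompose superpotentials by symmetry type to obtain invariants. Decomposable forms with linear coefficients were classified by de Medeiros \cite{Med}, and quadratic maps to Grassmannians and quadrics are studied in \cite{Kol,SU}. The use of the Coll--Gerstenhaber--Giaquinto twist \cite{CGG} to construct $\bE(3)$ is due to Pym.

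\medskip
\emph{Outline:} Section~\ref{sec:red} derives the equations for $\omega$ and lists the five kinds of decomposable form. Section~\ref{sec:cases} shows that every solution lies in one of six irreducible varieties. Section~\ref{sec:def} shows that all six occur, matches them with Table~\ref{tab}, and checks that none contains another.

\section{Reduction to decomposable two-forms}\label{sec:red}

\subsection{Quadratic deformations and the Calabi--Yau condition}

Let $V$ have basis $x_0,\dots,x_3$, and let $M=V^*$, with volume form $\epsilon=\det$. A \emph{superpotential} is a four-linear form $\Phi$ on $M$ with $\Phi(y,z,w,x)=-\Phi(x,y,z,w)$. Consider the projective variety
\[
\cZ=\{R\in \mathrm{Gr}(6,V\otimes V): V\otimes V\otimes R\text{ contains a nonzero superpotential}\}.
\]
Such a superpotential lies in $\bigcap_iV^{\otimes i}\otimes R\otimes V^{\otimes (2-i)}$, which is $\CC\epsilon$ when $R=\Lambda^2V$. So for $R\in\cZ$ near $\Lambda^2V$ it is unique up to scale, and can be taken near $\epsilon$ and holomorphic in $R$. As a symmetric bilinear form on $M\otimes M$, it then has rank six and image $R$. Conversely, every superpotential of rank six near $\epsilon$ arises in this way.

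The space in Theorem~\ref{thm:main} is defined in \cite{Pym} as the closed germ parametrizing the Koszul Calabi--Yau deformations $T(V)/(R)$ with Hilbert series $(1-t)^{-4}$. It is the germ of $\cZ$ at $\Lambda^2V$, by the following two facts.
\begin{itemize}
\item A Koszul algebra $T(V)/(R)$ with this Hilbert series is Calabi--Yau if and only if $V\otimes V\otimes R$ contains a superpotential whose contractions with $M^{\otimes k}$ span a space of dimension $\binom4k$ for each $k$ \cite{BSW,DV}.
\item Suppose that a family of quadratic algebras has constant dimensions in degrees at most three, and that one member is Koszul. Then the members in a countable intersection of Zariski neighbourhoods of it are Koszul, with the same Hilbert series \cite{Dr,PP}.
\end{itemize}
Indeed, the first fact puts all the deformations in $\cZ$. For $R\in\cZ$ near $\Lambda^2V$, the space $(R\otimes V)\cap(V\otimes R)$ has dimension at most four by semicontinuity, and at least four because it contains the contractions of $\Phi$. So both facts apply, and the Koszul Calabi--Yau deformations are dense in the germ.

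\subsection{The two-form of a superpotential}

Give $W=\Lambda^2V$ the symmetric form defined by $\alpha\wedge\beta=\ip{\alpha,\beta}\epsilon$, and write $*$ for the adjoint. Its null vectors are the decomposable ones. We identify $\Lambda^2M$ with $W$ by $\ip{\alpha,x\wedge y}=\alpha(x,y)$. A quadratic map $\omega:M\to W$ is then both a two-form and a bivector field, and the form is closed exactly when the bivector is divergence-free. We write $\omega(x,y)\in W$ for the polarization, so that $\omega(x,x)=\omega(x)$.

Splitting $M\otimes M=\Lambda^2M\oplus S^2M$, we can write any symmetric bilinear form on $M\otimes M$ as
\[
\Phi(x,y,z,w)=\ip{A(x\wedge y),z\wedge w}+\ip{\omega(x,y),z\wedge w}+\ip{\omega(z,w),x\wedge y}+C(xy,zw),
\]
with $A=A^*$. The volume form has $A=1$, $\omega=0$ and $C=0$. If $A$ is invertible, then $\Phi$ has rank six exactly when $C(xy,zw)=\ip{A^{-1}\omega(x,y),\omega(z,w)}$. Its image is then spanned by the relations
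\begin{equation}\label{eq:rel}
[x_m,x_n]+\ip{A^{-1}\omega,dx_m\wedge dx_n},
\end{equation}
where the quadratic polynomial is read as a symmetric tensor.

\begin{lemma}\label{lem:eq}
Such a form $\Phi$ of rank six is a superpotential if and only if $d\omega=0$ and
\begin{equation}\label{eq:main}
\ip{A^{-1}\omega(x,y),\omega(x,y)}+\ip{A(x\wedge y),x\wedge y}=0\qquad\text{for all }x,y\in M.
\end{equation}
\end{lemma}

\begin{proof}
Split the cyclically invariant tensor $\Phi(x,y,z,w)+\Phi(y,z,w,x)$ into its even and odd parts under $(x,y,z,w)\mapsto(y,x,w,z)$. The even part comes from $A$ and $C$. It has dihedral symmetry, so it is symmetric in $x,z$ and in $y,w$. Hence it is zero if and only if it vanishes at all $(x,y,x,y)$, which is \eqref{eq:main}. The odd part is $\frac12\big((d\omega)_x(y,z,w)-(d\omega)_z(y,x,w)\big)$. A tensor that is symmetric in $x,z$ and skew in $z,y$ is zero, so this vanishes only if $d\omega=0$.
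\end{proof}

The function $\ip{A(x\wedge y),x\wedge y}$ determines $A$ up to adding a scalar, since $x\wedge y$ ranges over the whole null cone. Scale $\Phi$ so that $\tr A=6$. Then \eqref{eq:main} and the implicit function theorem make $A=1+O(|\omega|^2)$ a holomorphic function of $\omega$. Thus $R\mapsto\omega$ identifies the germ of $\cZ$ with an analytic germ $\cQ$ at the origin in the space of closed quadratic two-forms, compatibly with the action of $\SL(V)$.

Here and below, norms are the standard Hermitian ones, implied constants are absolute, and \emph{small} means tending to zero with $\omega$.

\subsection{Decomposable two-forms}

Put $b=A^{-1/2}\omega$. Taking $y=x$ in \eqref{eq:main} gives $\ip{b,b}=0$.

\begin{lemma}\label{lem:five}
A quadratic map $b:M\to W$ with $\ip{b,b}=0$ is of one of the following kinds.
\begin{enumerate}
\item[(1)] The values of $b$ span an isotropic subspace.
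\item[(2)] After a special unitary change of coordinates, $b=2(u\wedge v+q\,\partial_2\wedge\partial_3)$, where $u=u_0\partial_0+u_1\partial_1$ and $v=v_0\partial_2+v_1\partial_3$. Each of $(u_0,u_1)$ and $(v_0,v_1)$ is a pair of independent linear forms.
\item[(3)] The values of $b$ span $W$, and $b=b'(x_0,x_1)+b''(x_2,x_3)$ in some coordinates.
\item[(4)] $b=2X\wedge Y$ for linear vector fields $X,Y:M\to M$, every nonzero linear combination of which has rank at least three.
\item[(5)] The values of $b$ span $W$, and $b=2X\wedge Y$ for linear one-forms $X,Y:M\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\in W$ let $b_w$ be the quadric $\ip{w,b}$. Suppose that $b_w=0$ for some null $w\ne0$, say $w=dx_0\wedge dx_1$. The components of the bivector $b$ satisfy $b^{01}=0$ and $b^{02}b^{13}=b^{03}b^{12}$. By unique factorization, $b^{i,j+2}=2u_iv_j$ for homogeneous polynomials $u_i,v_j$. If either pair is linearly dependent, we may take $u_1=0$ or $v_1=0$, which gives (1). Otherwise both pairs have degree one, which gives (2).

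From now on $b_w\ne0$ for all null $w\neq0$. In a hyperbolic basis, $b$ is a pair $(\va,\vb)$ of triples of quadrics with $\va\cdot\vb=0$, and each triple is linearly independent. Call $b$ a \emph{pencil} if, in some such basis, the triples are
\[
s\vc-t\vl\quad\text{and}\quad\vl\times\vc,\qquad\text{the minors of a matrix of linear forms }\begin{pmatrix}s&\vl\\t&\vc\end{pmatrix}.
\]
Every isometry $\Lambda^2\CC^4\to W$ is induced by an isomorphism of $\CC^4$ with $M$ or with $V$, and a reflection exchanges the two types. So a pencil is a wedge of two vector fields or of two one-forms. If its values lie in a hyperplane $w^\perp$, then $w$ is not null, and reflection in $w$ shows that it is both. In the vector field case, a combination of rank at most two would give a null $w$ with $b_w=0$. Hence a pencil is of kind (4) or (5). We assume that $b$ is not a pencil and prove (3).

\emph{Step 1: if $w,w'$ span an isotropic plane, then $b_w$ and $b_{w'}$ are coprime.} Otherwise, in a suitable basis, a linear form $s$ divides $b_1$ and $b_2$, hence $a_3b_3$. Exchanging $a_3$ and $b_3$ if necessary, we get $\vb=s\vc$ with $\vc$ a triple of independent linear forms. Then $\va\cdot\vc=0$ forces $\va=\vl\times\vc$, by exactness of the Koszul complex, and $b$ is a pencil.

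\emph{Step 2: $b$ has no zero $\xi\ne0$.} We use the polarized identity
\begin{equation}\label{eq:pol}
\ip{b(x,y),b(z,w)}+\ip{b(x,z),b(y,w)}+\ip{b(x,w),b(y,z)}=0.
\end{equation}
Suppose $b(\xi)=0$, and write $b(\xi,x)=\sum_{i=1}^r l_i(x)w_i$ with $r$ minimal. By \eqref{eq:pol}, the $w_i$ span an isotropic subspace and $\sum l_ib_{w_i}=0$. This rules out $r=1$, and Step 1 rules out $r=2$.

If $r=3$, take $\vb=(b_{w_i})$. Then $\vb=\vl\times\vc$ with $\vc$ linear, so $\va=s\vc-t\vl$ for rational functions $s,t$. Since $s\vb=\vl\times\va$, $t\vb=\vc\times\va$, and $\vb$ has no common factor, $s$ and $t$ are linear forms. So $b$ is a pencil.

If $r=0$, fix $y\notin\CC\xi$. The expression $\ip{b(y,z),b(y,z)}$ is a quadratic form in $z\in M/(\CC\xi+\CC y)$, so it has a nontrivial zero $z$. By \eqref{eq:pol}, $b$ maps the hyperplane spanned by $\xi,y,z$ into a maximal isotropic subspace. The equation of the hyperplane divides $b_w$ for all $w$ in that subspace, contrary to Step 1.

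\emph{Step 3.} The kernel of $b:S^2M\to W$ has dimension at least four, so it meets the seven-dimensional cone of products: $b(\xi,\xi')=0$ for some $\xi,\xi'\neq0$. By Step 2, $\xi$ and $\xi'$ are independent, and $w=b(\xi)$, $w'=b(\xi')$ span an isotropic plane. By \eqref{eq:pol}, $b_w(x)=-2\ip{b(\xi,x),b(\xi,x)}$ depends only on $x$ modulo $\xi,\xi'$, and so does $b_{w'}$. These two binary quadrics are coprime, so their span has a basis $z_0^2,z_1^2$. In a suitable hyperbolic basis, therefore,
\[
z_0^2a_1+z_1^2a_2+a_3b_3=0.
\]
On the plane $z=0$, which is spanned by $\xi$ and $\xi'$, only $a_1$ and $a_2$ are nonzero, and they have no common zero there.

Modulo quadrics in $z$, write $a_3=\alpha z_0+\beta z_1$ and $b_3=\alpha'z_0+\beta'z_1$, with coefficients linear in the other two coordinates. The terms of degree two in $z$ show that $\alpha\alpha'$ and $\beta\beta'$ have no common zero and that $\alpha\beta'+\alpha'\beta=0$. So $\alpha,\beta$ are independent and $(\alpha',\beta')=c(\alpha,-\beta)$ with $c\ne0$. Hence there are coordinates $y_0,z_0,y_1,z_1$ and constants $\lambda,\lambda'$ with
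\[
b_3+ca_3=y_0z_0+\lambda z_1^2,\qquad b_3-ca_3=y_1z_1+\lambda'z_0^2 .
\]
Let $L$ be the six-dimensional space of sums of a quadric in $y_0,z_0$ and a quadric in $y_1,z_1$. Taking the difference of squares gives $a_3b_3\in z_0^2L+z_1^2L$. The displayed relation determines $(a_1,a_2)$ up to a multiple of $(z_1^2,-z_0^2)$, so $a_1,a_2\in L$. The six components of $b$ now form a basis of $L$, which is (3).
\end{proof}

\subsection{Pencils}\label{sec:pencil}

When $b=2X\wedge Y$ is small, $X$ and $Y$ need not be. However, their minors can be made small. Let $s_1\ge\dots\ge s_4$ be the singular values of the $4\times8$ matrix $(X\ Y)$, and put $\mu=s_1s_2$. A $j\times j$ minor of this matrix is at most $s_1\cdots s_j$. In particular, a $4\times4$ minor is $O(\mu^2)$, and so is a $3\times3$ minor times an entry.

\begin{lemma}\label{lem:small}
If $X$ and $Y$ are orthogonal and of equal norm, then $\mu\lesssim|X\wedge Y|$.
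\end{lemma}

\begin{proof}
Otherwise take a convergent sequence of orthonormal pairs with $|X\wedge Y|/\mu\to0$. After unitary changes in the target, the rows $r_i$ of $(X\ Y)$ are orthogonal, of lengths $s_i$. View each row as a pair of linear forms. In the limit $X\wedge Y=0$, so by unique factorization $X=le$ and $Y=l'e$ for a constant vector $e$ and independent linear forms $l,l'$. Thus $r_1$ tends to a nonzero multiple of $(l,l')$. A limit point $(m,m')$ of $r_2/s_2$ is a unit vector orthogonal to $(l,l')$. It also satisfies $lm'=l'm$, so it is proportional to $(l,l')$, which is absurd.
\end{proof}

The hypothesis can be arranged without changing $X\wedge Y$, so in cases (4) and (5) we take $\mu$ small. In case (2) we take $u,v,q$ small and put $X=v$, $Y=-u$.

In all three cases, let $\ell_1=\Lambda^2X$ and $\ell_2=\Lambda^2Y$, viewed as operators on $W$, and let $k=\ell_1^*\ell_2$. Note that $\ell_1^*\ell_1=\ell_1\ell_1^*=\det X$, and likewise for $Y$. We have
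\[
\ip{b(x,y),b(x,y)}=2\det(Xx,Xy,Yx,Yy)=\ip{(k+k^*)(x\wedge y),x\wedge y};
\]
the term $q\,\partial_2\wedge\partial_3$ in case (2) contributes nothing. By \eqref{eq:main}, $A=a-k-k^*$ for a scalar $a$ near $1$. Multiplying $\Phi$ by $\lambda^4$ multiplies $a$ by $\lambda^4$ and $X,Y$ by $\lambda$. Using this freedom in place of $\tr A=6$, we arrange that $a=1+\det X\det Y$, so that
\begin{equation}\label{eq:A}
A=a-k-k^*=(1-k)(1-k)^*.
\end{equation}
Then $(1-k)^{-1}A^{1/2}$ is orthogonal and near the identity, so it equals $\Lambda^2U$ for a unique $U\in\SL_4$ near the identity. In cases (2) and (4) we replace $X,Y,b$ by $UX,UY,(\Lambda^2U)b$, adjusting the coordinates by $U$ in case (2). This does not change $k$, and now
\begin{equation}\label{eq:omega}
\omega=(1-k)b.
\end{equation}

\section{The five cases}\label{sec:cases}

Define five irreducible cones of closed two-forms as the closures of the following families, taken in all linear coordinates. The names are those of \cite{CLN}.
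\begin{center}
\begin{tabular}{lll}
$\bR(1,3)$ & $dx_0\wedge dg$ & $g$ a cubic\\
$\bS(2,3)$ & $\partial_0\wedge Z$ & $Z$ a divergence-free quadratic field in $x_1,x_2,x_3$\\
$\bL(1,1,2)$ & $d(g\eta)+f\,dx_0\wedge dx_1$ & $g$ a quadric; $\eta$ a linear one-form and\\
& & $f$ a quadric, both in $x_0,x_1$ only\\
$\bR(2,2)$ & $dg_1\wedge dg_2$ & $g_1,g_2$ quadrics\\
$\bL(1,1,1,1)$ & $X\wedge Y$ & $X,Y$ traceless diagonal vector fields
\end{tabular}
\end{center}

\begin{theorem}\label{thm:upper}
The sufficiently small $\omega\in\cQ$ that lie in none of these cones belong to a single $\SL(V)$-orbit.
\end{theorem}

We prove this by going through Lemma~\ref{lem:five}.

\subsection{Case (1): the $\bR(1,3)$ and $\bS(2,3)$ components}

Here \eqref{eq:main} gives $A=1$, so $\omega$ takes values in a maximal isotropic subspace. In suitable coordinates this is $dx_0\wedge V$ or $\partial_0\wedge M$. In the first case $d\omega=0$ gives $\omega=dx_0\wedge dg$, by the Poincar\'e lemma in $x_1,x_2,x_3$. In the second case $\omega=\partial_0\wedge Z$ with $Z(x_0)=0$. Its divergence is $\partial_0Z-(\dv Z)\partial_0$, so $Z$ is independent of $x_0$ and divergence-free.

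\subsection{Case (2): the $\bL(1,1,2)$ component}

Put $y=(x_0,x_1)$ and $z=(x_2,x_3)$. Write the coefficients of $u$ and $v$ as columns
\[
u=Sy+Pz,\qquad v=Ty+Dz
\]
with $2\times2$ matrices $S,P,T,D$, and let $\tau=\tr D$. Let $\gamma$ be the constant bivector corresponding to $dv_0\wedge dv_1$. Then \eqref{eq:omega} reads
\[
\tfrac12\omega=u\wedge v+q\,\partial_2\wedge\partial_3-f\gamma,\qquad f=\det(Su,Pv)+q\det P .
\]
The $y$-components of $\dv\omega=0$ are
\begin{equation}\label{eq:y}
\tau u+Pv+\gamma(df,dy)=0 .
\end{equation}

Suppose first that $\det P=0$. Then $Pv=le$, where $e\in\CC^2$ is a unit vector and $l$ is a combination of $v_0,v_1$. So $f=lm$ with $m=\det(Su,e)$. As $\gamma(dl,\cdot)=0$, equation \eqref{eq:y} becomes $\tau u=-l\,(e+\gamma(dm,dy))$. The vector in brackets is constant, and it is nonzero because $\gamma$ and $m$ are small. Since $u_0,u_1$ are independent, we get $\tau=0$ and $l=0$. Hence $P=0$ and $f=0$.

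Now $\eta=u_0dx_1-u_1dx_0$ involves only $x_0,x_1$. Since $\tau=0$, the form $v_0dx_3-v_1dx_2$ is exact modulo $dx_0,dx_1$. Therefore $\omega=d(g\eta)+f'dx_0\wedge dx_1$ for quadrics $g,f'$, and $d\omega=0$ says that $f'$ involves only $x_0,x_1$. Thus $\omega\in\bL(1,1,2)$.

We show next that $\det P\ne0$ is impossible. Take $u$ as the new coordinates $z$, rename $Pv$ as $v$, and define $T,D,\tau$ afresh. Then
\[
\tfrac12\omega=(z\cdot\partial_y)\wedge(v\cdot\partial_z)+f\beta,\qquad \beta=\partial_{z_0}\wedge\partial_{z_1}-\gamma .
\]
As a two-form, $\beta$ is proportional to $dy_0\wedge dy_1+c\,dv_0\wedge dv_1$ for a constant $c$, and $\kappa=c\det T=-\gamma(du_0,du_1)$ is small. The equation $\dv\omega=0$ says that the Hamiltonian field $\beta(df,\cdot)$ is
\[
\dot y=v+\tau z,\qquad \dot z=-Tz,\qquad\text{so that}\quad \dot v=Tv+D^\#Tz,
\]
where $\#$ denotes the adjugate. A Hamiltonian field of a constant bivector preserves both the bivector and the volume, hence the two-form. The $dy\,dy$ and $dy\,dz$ components of this invariance are
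\[
(1+\kappa)\tr T=0,\qquad D+\tau+c\,T^\#D^\#T=0,
\]
where the first has been used in the second. The trace of the second is $(3+\kappa)\tau=0$. So $T$ and $D$ are traceless, and $D=-cTDT=c^2T^2DT^2=\kappa^2D$. Thus $D=0$ and $\beta$ is a multiple of $\partial_{z_0}\wedge\partial_{z_1}$. This forces $\dot y=0$, whereas $\dot y=v\neq0$.

\subsection{Case (3) does not occur}

The spans $W'$ and $W''$ of the values of $b'$ and $b''$ are orthogonal complements, because $\ip{b,b}=0$. Let $w'=dx_0\wedge dx_1$ and $w''=dx_2\wedge dx_3$. The coefficients of $A^{1/2}b'$ and $A^{1/2}b''$ involve different variables, so each form is closed. Closedness of the first forces its $dx_2\wedge dx_3$ coefficient to vanish. That is, $A^{1/2}w'\perp W'$, so $A^{1/2}w'\in W''$. Likewise $A^{1/2}w''\in W'$, and hence $\ip{Aw',w''}=0$.

On the other hand, \eqref{eq:pol} applied to $b'$ and $b''$ shows that $\ip{b(x,y),b(x,y)}$ is a combination of $w'(x,y)^2$ and $w''(x,y)^2$. By \eqref{eq:main}, $A-1$ is a combination of $\ip{w',\cdot}w'$ and $\ip{w'',\cdot}w''$. So $\ip{Aw',w''}=\ip{w',w''}\ne0$, a contradiction.

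\subsection{Case (4): the $\bL(1,1,1,1)$ and $\bE(3)$ components}

We may assume that $\tr Y=0$ in \eqref{eq:omega}. To see this, take a unit vector $t\in\CC^2$ and apply the normalization of Section~\ref{sec:pencil} to the pair $(\bar t_2X-\bar t_1Y,\ t_1X+t_2Y)$, which has the same wedge and the same $\mu$. The trace of the resulting second matrix is a continuous odd function $S^3\to\CC$. It has a zero by the Borsuk--Ulam theorem.

For invertible $X$ and $N=X^{-1}Y$, equation \eqref{eq:omega} reads
\[
\tfrac12\omega=X\wedge Y-\det X\;NX\wedge NY .
\]
For linear vector fields, $\dv(P\wedge Q)=(\tr P)Q-(\tr Q)P-[P,Q]$, with the matrix commutator. Substituting $\tr NX=0$, $NX=Y-X^{-1}[X,Y]$ and $[NX,NY]=X^{-1}Y^2X^{-1}[X,Y]$, we find
\[
\tfrac12\dv\omega=\lambda Y-(1+\Xi)[X,Y],\qquad \lambda=\tr(X+X^\#Y^2),\qquad \Xi=\tfrac{d}{dt}\big|_{t=0}(X+tY^2)^\# .
\]
This identity holds for singular $X$ too, by continuity. So $d\omega=0$ means
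\begin{equation}\label{eq:comm}
(1+\Xi)[X,Y]=\lambda Y .
\end{equation}
The entries of $\Xi$ are sums of $3\times3$ minors of $(X\ Y)$ times entries of $Y$, so $\Xi$ is small. By Cayley--Hamilton, $\Xi$ lies in the algebra generated by $X$ and $Y$.

If $\lambda=0$, then $X$ and $Y$ commute. Hence $\frac12\omega=(X+X^\#Y^2)\wedge Y$ is a wedge of two commuting traceless matrices, and $\omega\in\bL(1,1,1,1)$ by the Motzkin--Taussky theorem.

Suppose $\lambda\ne0$. Then $Y$ is singular, since otherwise
\[
0=\tr([X,Y]Y^{-1})=\lambda\tr(1+\Xi)^{-1}\ne0.
\]
By \eqref{eq:comm}, $X$ preserves $\ker Y$. This argument uses only that $\Xi$ has small eigenvalues, so it can be repeated on $M/\ker Y$, and so on. Hence $Y$ is nilpotent and $X$ preserves each $\ker Y^j$. As $Y$ has rank three, these subspaces form a full flag. It follows that $\lambda=\tr X$, and that $\Xi$ shifts the flag by two steps.

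Replacing $(X,Y)$ by $(X/\lambda,\lambda Y)$ changes neither $k$ nor $\omega$, and gives $\tr X=1$ and $[X,Y]=Y-\Xi Y$. The eigenvalues of $X$ are therefore $-\frac54,-\frac14,\frac34,\frac74$. Write $Y=Y_1+Y_2+Y_3$ with $[X,Y_j]=jY_j$, and choose an eigenbasis of $X$ in which $Y_1$ is the standard shift. The equation says that $Y_2=0$ and $2Y_3=-\Xi Y$, and $\Xi Y$ depends only on $X$ and $Y_1$. So $(X,Y)$ is unique up to conjugation. By \eqref{eq:A} and \eqref{eq:omega}, $\Phi$ is unique up to scale and the action of $\SL(V)$.

\subsection{Case (5): the $\bR(2,2)$ component}

For linear one-forms $X,Y$ put
\[
\beta=X\wedge Y,\qquad K=\ell_1^*\ell_2+\ell_2^*\ell_1,\qquad K'=\ell_1\ell_2^*+\ell_2\ell_1^* .
\]
Both operators are self-adjoint and $O(\mu^2)$. We have $\omega=2(a-K)^{1/2}\beta$. We shall see that $(a-K')^{1/2}\beta$ is again a wedge of two linear one-forms, so the task is to compare $K$ with $K'$. Write $\Lambda^2(t_1X+t_2Y)=\ell(t)=\ell_1t_1^2+\ell_0t_1t_2+\ell_2t_2^2$. Then
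\begin{equation}\label{eq:int}
\ell(t)K=K'\ell(t).
\end{equation}
This is immediate for $\ell_1$ and $\ell_2$. For $\ell_0$, note that $K+\ell_0^*\ell_0$ and $K'+\ell_0\ell_0^*$ both equal the coefficient of $t_1^2t_2^2$ in $\det(t_1X+t_2Y)$.

\begin{lemma}\label{lem:key}
There is an absolute constant $C$ such that $|(K-K')K'^{\,n}\beta|\le(C\mu^2)^{n+1}|d\beta|$ for all $X,Y$ and all $n\ge0$.
\end{lemma}

\begin{proof}
Let $\sigma=X-X^t$ and $\rho=Y-Y^t$, and put $p(t)=\Pf(t_1\sigma+t_2\rho)=p_1t_1^2+p_0t_1t_2+p_2t_2^2$. The Pfaffian adjugates $S,T$ of $\sigma,\rho$ are skew matrices with
\[
\sigma S=p_1,\qquad \sigma T+\rho S=p_0,\qquad \rho T=p_2 .
\]
Up to sign, $d\beta$ is the contraction of $\epsilon$ with the linear vector field $\Delta=SY-TX$. We write $\equiv$ for equality of matrices up to $O(s_1|\Delta|)$. For binary quadratics $p$ and $r$, let $p\cdot r=2p_1r_2-p_0r_0+2p_2r_1$, and let $r\times p$ be their Jacobian. These satisfy the triple product identity
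\begin{equation}\label{eq:triple}
(r\times p)\times p=4(p\cdot r)p-4(p\cdot p)r .
\end{equation}

\emph{Step 1: a formula for $K-K'$.} The operator $\ell_1^*-\ell_1=\Lambda^2X^t-\Lambda^2X$ is the Lie algebra action on $W$ of the traceless matrix $P=\frac12S(X+X^t)=SX-\frac12p_1$. Indeed, both are equivariant and bilinear in $X+X^t$ and $\sigma$, so it suffices to compare them when $X+X^t=2$ and $\sigma$ is an elementary skew matrix. Since $X^tSY\equiv X^tTX\equiv Y^tSX$ and $\sigma TX\equiv p_1Y$, we have
\[
P^tY+YP=YSX-X^tSY-p_1Y\equiv\rho SX-p_1Y\equiv p_0X-2p_1Y .
\]
The commutator $[\ell_1^*-\ell_1,\ell_2]$ is minus the derivative of $\Lambda^2Y$ in the direction $P^tY+YP$, so its main term is $4p_1\ell_2-p_0\ell_0$. Adding the same formula with $X$ and $Y$ exchanged gives
\begin{equation}\label{eq:KK}
K-K'=[\ell_1^*-\ell_1,\ell_2]+[\ell_2^*-\ell_2,\ell_1]=2\,p\cdot\ell+\mathcal E .
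\end{equation}
For unit vectors $z,w$, the error $\mathcal E(z\wedge w)$ is a sum of four wedges. In each, one factor is $Xz,Xw,Yz$ or $Yw$, and the other is $O(s_1|\Delta|)$.

\emph{Step 2: $|(p\cdot\ell)^*\beta|\lesssim\mu^2|\Delta|$.} Fix unit vectors $x,z,w$, let $\theta=t_1X+t_2Y$, and put
\[
r(t)=\ip{\ell(t)^*\beta(x),z\wedge w}=\det(\theta z,\theta w,Xx,Yx).
\]
We must bound $p\cdot r$. Since $|r|\lesssim\mu^2$, we may assume that $|p|>|\Delta|$. The traceless matrix $\Gamma=\rho S-\sigma T$ satisfies
\[
\Gamma X\equiv p_0X-2p_1Y,\qquad \Gamma Y\equiv 2p_2X-p_0Y,\qquad \tr(\Gamma^t\Delta)=-2\,p\cdot p .
\]
For the last formula, use $\Gamma^tS=p_0S-2p_1T$, $\tr SY=p_0$, $\tr TY=2p_2$, and their counterparts with $X$ and $Y$ exchanged.

Apply $\Gamma$ to each column of the determinant $r(t)$ in turn, and add. The sum is zero, because $\tr\Gamma=0$. Up to $O(\mu^2|\Delta|)$, the first two columns contribute $r\times p$ and the last two cancel. So $|r\times p|\lesssim\mu^2|\Delta|$.

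Next, if $G$ is the matrix with these four columns, then $r(t)\Gamma=(\Gamma G)G^\#$. So $|r||\Gamma|\lesssim s_1|p|\cdot s_1s_2s_3\le\mu^2|p|$, and hence $|p\cdot p||r|\lesssim\mu^2|p||\Delta|$. Now \eqref{eq:triple} gives $|p\cdot r||p|\lesssim\mu^2|p||\Delta|$, as required.

\emph{Step 3.} Taking adjoints in \eqref{eq:int} and \eqref{eq:KK},
\[
(K-K')K'^{\,n}\beta=2K^n(p\cdot\ell)^*\beta+\mathcal E^*K'^{\,n}\beta .
\]
Step 2 bounds the first term. By the definition of $K'$, the coefficients of $K'^{\,n}\beta$ are combinations of wedges of two columns of $(X\ Y)$, with weights $O((C\mu^2)^n)$. Pairing such a wedge with $\mathcal E(z\wedge w)$ gives $O(s_1s_2s_3\cdot s_1|\Delta|)=O(\mu^2|\Delta|)$. This bounds the second term.
\end{proof}

We return to $\omega=2(a-K)^{1/2}\beta$, with $a=1+\det X\det Y$. The operator $g=1-\ell_2\ell_1^*$ commutes with $K'$ and satisfies $g^*g=a-K'$. So $(a-K')^{1/2}=(\Lambda^2U)g$, where $U\in\SL(V)$ is near the identity and $\Lambda^2U$ commutes with $K'$. Since $\ell_1^*\beta(x)=x\wedge X^\#Yx$, we get
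\[
(a-K')^{1/2}\beta=\tilde X\wedge\tilde Y=:\tilde\beta,\qquad \tilde X=U(X+YX^\#Y),\quad \tilde Y=UY .
\]
The entries of $X^\#Y$ are $4\times4$ minors, so the new pair has $\tilde\mu\lesssim\mu$.

We compute its operators $\tilde K,\tilde K'$. For generic $X,Y$, let $\delta=\det X$ and diagonalize $X^{-1}Y$, with eigenvalues $\nu_0,\dots,\nu_3$. Then $K$ has three double eigenvalues $\kappa_i=\delta(\nu_0\nu_i+\nu_j\nu_k)$. The corresponding eigenvalue of $\tilde K$ is
\[
\delta\nu_0\nu_i(1+\delta\nu_j^2)(1+\delta\nu_k^2)+\delta\nu_j\nu_k(1+\delta\nu_0^2)(1+\delta\nu_i^2)=a\kappa_i+\kappa_j\kappa_k .
\]
Thus $\tilde K=\varphi(K)$ for $\varphi(z)=z^2+(a-e_1)z+e_2$, where $e_1,e_2$ are the elementary symmetric functions of the $\kappa_i$. Applying \eqref{eq:int} to $\ell_2$ and to $\tilde\ell_2=(\Lambda^2U)\ell_2$ gives $\tilde K'=\varphi(K')$. By continuity both formulas hold without genericity.

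As $\varphi$ is close to $z+z^2$, the function $f=(a-\varphi^{-1})^{1/2}$ and its reciprocal are holomorphic and uniformly bounded on a fixed disc about $0$. We have $\omega=2f(\tilde K)f(\tilde K')^{-1}\tilde\beta$. Expand in power series and use
\[
\tilde K^m-\tilde K'^{\,m}=\sum_{j<m}\tilde K^j(\tilde K-\tilde K')\tilde K'^{\,m-1-j}.
\]
Lemma~\ref{lem:key}, applied to the new pair, yields
\[
|\omega-2\tilde\beta|\lesssim\mu^2|d\tilde\beta| .
\]
Since $d\omega=0$ and $\mu$ is small, this forces $d\tilde\beta=0$, and then $\omega=2\tilde X\wedge\tilde Y$.

Finally, $d\omega=0$ reads $d\tilde X\wedge\tilde Y=d\tilde Y\wedge\tilde X$. Wedging with $\tilde X$ and with $\tilde Y$ shows that the constant forms $d\tilde X$ and $d\tilde Y$ are orthogonal to the values of $\omega$. These span $W$, so $\tilde X$ and $\tilde Y$ are exact and $\omega\in\bR(2,2)$. This proves Theorem~\ref{thm:upper}.\qed

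\section{Deformations of $\PP^3$}\label{sec:def}

For each cone we now solve \eqref{eq:main} for the small members of a family whose orbit is dense in the cone. We then read off the relations from \eqref{eq:rel}.

\subsection{The $\bR(1,3)$ and $\bS(2,3)$ algebras}

On these two cones $A=1$ solves \eqref{eq:main}. For $\omega=-dx_0\wedge dg$, the generator $x_0$ is central and $[x_j,x_k]=\partial_ig$. A generic cubic $g$ can be put in Hesse form modulo $x_0$. Its terms $x_0^2x_i$ can then be removed by moving a critical point of $g|_{x_0=1}$ to the origin. This gives the normal form.

For $\omega=-\partial_0\wedge Z$, the relations are $[x_0,x_i]=Z(x_i)$ and $[x_j,x_k]=0$. The normal form says that the quadratic map $Z:\CC^3\to\CC^3$ is divergence-free and fixes the three basis vectors. When $b_i=c_i=-1$ and $d_i=0$, its derivative at these points has eigenvalues $2,-1,-1$. So the fixed points persist under perturbation, and the orbit of the normal form is dense.

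\subsection{The $\bR(2,2)$, $\bL(1,1,1,1)$ and $\bL(1,1,2)$ algebras}

Let $(c_{mn})$ be a small skew matrix with zero Pfaffian, and put
\[
\omega=2\sum_{m<n}c_{mn}x_mx_n\,e_{mn},\qquad e_{mn}=dx_m\wedge dx_n\quad\text{or}\quad e_{mn}=\partial_m\wedge\partial_n .
\]
Let $A$ act by a scalar $a_i$ on $e_{0i}$ and $e_{jk}$. Comparing coefficients turns \eqref{eq:main} into
\[
c_{0i}c_{jk}=a_i(a_k-a_j);
\]
compare \cite[Section 7]{BSW}. Both sides sum to zero over $i$. By the inverse function theorem there is a solution near $(1,1,1)$ with $\sum a_i=3$.

With $e_{mn}=dx_m\wedge dx_n$, these are the forms $dg_1\wedge dg_2$ with $g_1,g_2$ diagonal. Their orbit is dense in $\bR(2,2)$. The relations are
\[
a_i[x_0,x_i]=-c_{jk}(x_jx_k+x_kx_j),\qquad a_i[x_j,x_k]=-c_{0i}(x_0x_i+x_ix_0).
\]
For generic $c$, rescaling the generators gives the normal form with $q_i=(a_k-a_j)/a_i$. These values parametrize the irreducible surface $q_1+q_2+q_3+q_1q_2q_3=0$ near the origin.

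With $e_{mn}=\partial_m\wedge\partial_n$, the form is closed exactly when the rows of $c$ sum to zero. This gives the three-dimensional space of forms that defines $\bL(1,1,1,1)$. The relations are $x_mx_n=p_{mn}x_nx_m$ with $p_{mn}=1-2c_{mn}+O(|c|^2)$. Moving $x_m$ from the first place to the last in a monomial of $\Phi$ multiplies its coefficient by $-\prod_{n\neq m} p_{mn}$, so this product is $1$. We thus obtain a neighbourhood of the identity in the three-dimensional torus of normal forms.

For a generic member of $\bL(1,1,2)$, we can choose coordinates in which $\eta$ is a combination of $x_0dx_1$ and $x_1dx_0$. Completing squares in $g$ and changing $f$, we may also take $g=x_2x_3$. Then $\omega$ is a form of the preceding paragraph with $c_{01}=0$, plus $f(x_0,x_1)\,\partial_2\wedge\partial_3$. The vector $\partial_2\wedge\partial_3$ is a null eigenvector of $A$, orthogonal to all values of $\omega$. So the same $A$ solves \eqref{eq:main}, and the only change is to add a nonzero multiple of $f$ to the relation between $x_2$ and $x_3$.

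\subsection{The $\bE(3)$ algebra}

Let $Hx_n=h_nx_n$, with $h_n$ and $E$ as in Table~\ref{tab}, so that $\tr H=1$. The relation space is $R=J_2^{-1}\Lambda^2V$, where $J_2=(1+E_1)^{H_2}$ is the twist of \cite{CGG} and subscripts on $E,H$ indicate tensor factors. Define $J_1=1$ and
\[
J_n=(1+E_1)^{H_2+\dots+H_n}(1\otimes J_{n-1})=(1+E_1+\dots+E_{n-1})^{H_n}(J_{n-1}\otimes1).
\]
The two expressions agree by induction, because $J_2E_2J_2^{-1}=E_2(1+E_1)^{-1}$. The first shows that $\Phi=J_4^{-1}\epsilon$ lies in $V\otimes V\otimes R$.

Write $\epsilon=\sum x_n\otimes\epsilon_n=-\sum\epsilon_n\otimes x_n$. Acting as derivations, $H$ and $E$ satisfy $H\epsilon_n=(1-h_n)\epsilon_n$ and $E\epsilon_n=-4\epsilon_{n+1}$. The two expressions for $J_4$ give
\[
\Phi=\sum_{n,m}4^m\binom{h_n+m-1}{m}x_n\otimes J_3^{-1}\epsilon_{n+m}=-\sum_{n,m}(-4)^m\binom{-h_n}{m}J_3^{-1}\epsilon_{n+m}\otimes x_n .
\]
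The coefficients in the two sums are equal, so $\Phi$ is a superpotential. Let $\cO$ be the $\SL(V)$-orbit of its two-form. A diagonal change of basis replaces $E$ by $\hbar E$. By \eqref{eq:rel}, $\cO\cap\cQ$ therefore contains forms $\hbar\,H\wedge E+O(\hbar^2)$ for all small $\hbar\ne0$, where $H$ and $E$ are viewed as vector fields.

If $\cO$ met one of the five cones, that cone would contain $\pi=H\wedge E$. The coefficients of $\pi$ are, up to sign,
\[
5x_0^2,\quad 5x_0x_1,\quad 5x_0x_2,\quad x_1^2+3x_0x_2,\quad x_1x_2+7x_0x_3,\quad 7x_1x_3-3x_2^2 .
\]
They are independent, which excludes $\bR(1,3)$, $\bS(2,3)$ and $\bL(1,1,2)$. Every bivector in $\bR(2,2)$ annihilates the differential of a nonzero quadric. This fails for $\pi$, since $h_m+h_n\ne0$. Every bivector in $\bL(1,1,1,1)$ has zero wedge with a two-dimensional space of traceless linear vector fields, as this is a closed condition. But the coefficients of $\pi$ have no common factor, so a linear field with $Z\wedge\pi=0$ is a constant combination of $H$ and $E$, and $\tr H\neq0$. Hence $\cO$ meets none of the cones, and it is the orbit in Theorem~\ref{thm:upper}.

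The stabilizer of $\pi$ in $\mathfrak{sl}(V)$ normalizes the span of $H$ and $E$, from which one sees that it is $\CC E$. So $\dim\cO\ge14$ by semicontinuity. Equality holds because $1+E$ preserves $R$: indeed $J_2(1+E_1)(1+E_2)J_2^{-1}=1+E_1+E_2$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal C$ be one of the five cones or the closure of $\cO$. Its germ at $0$ is irreducible, for the following standard reason. The group $\CC^\times$ or $\SL(V)$ acts on $\mathcal C$ with only constant invariants. Averaging an equation of integral dependence shows that the same holds on the normalization. The branches at $0$ correspond to fixed points of the normalization, and invariants separate fixed points, so there is only one branch.

The germ $\cQ$ is invariant under elements of $\SL(V)$ near the identity. By the computations above, it therefore contains open subsets of $\mathcal C$ arbitrarily close to $0$, and hence the whole germ of $\mathcal C$. By Theorem~\ref{thm:upper}, $\cQ$ is the union of these six irreducible germs.

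Counting parameters gives the dimensions, in the order of Table~\ref{tab}:
\[
3+19,\qquad 3+15,\qquad 4+(4+7-1)+3,\qquad 16+1,\qquad 12+3,\qquad 14 .
\]
For the five cones, the first term counts the choice of $[x_0]$, of $[\partial_0]$, of the span of $x_0,x_1$, of the pencil of quadrics, and of the four eigenlines, respectively. The remaining terms count the forms with this datum fixed. A generic form determines the datum.

As the dimensions do not increase, it suffices to show that no variety lies in an earlier one. The values of a generic form in the five cones span subspaces of dimensions $3,3,5,6,6$, and the first two subspaces belong to opposite families of maximal isotropic subspaces. A generic member of $\bL(1,1,1,1)$ annihilates the differential of no nonzero quadric, so it is not in $\bR(2,2)$. The orbit $\cO$ was treated above. Thus $\cQ$ has exactly six irreducible components.

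Each normal form has an irreducible parameter space, and we have matched an open part of its orbit with an open part of the corresponding germ. Its orbit closure is therefore the irreducible component of $\cZ$ that contains this germ. These six varieties are distinct: only $\bL(1,1,2)$ and $\bR(2,2)$ have equal dimension, and the closed condition $R\cap\Lambda^2V\ne0$ separates them. So each has exactly one of the six germs as its germ at the polynomial ring.\qed

\begin{remark}\label{rem:poisson}
The unimodular quadratic Poisson structures on $\CC^4$ are the quadratic forms $\omega$ with $d\omega=0$ and $\ip{\omega,\omega}=0$. To classify them, apply Lemma~\ref{lem:five} to $b=\omega$, and repeat Section~\ref{sec:cases} with $A=1$, $\gamma=0$ and $\Xi=0$. In case (4) the equation is $[X,Y]=(\tr X)Y$, and in case (5) only the last paragraph is needed. The result is the five cones together with the orbit closure of $H\wedge E$. This recovers \cite[Theorem 1.2]{Pym}, which is deduced there from \cite{CLN,LPT}.
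\end{remark}

\end{document}
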